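\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\MA}{\mathcal A}
\newcommand{\MF}{\mathcal F}
\newcommand{\ML}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\MS}{\mathcal S}
\DeclareMathOperator{\supp}{supp}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}

\begin{document}

\title[Non-uniqueness of minimal Markov bases]{Non-uniqueness of minimal Markov bases of contingency tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\MA_{r_1,\ldots,r_d}$ be the configuration of the $r_1\times\cdots\times r_d$ tables with fixed line sums. We show that its minimal Markov basis need not be unique, answering a question of Aoki and Takemura and disproving a conjecture of Ohsugi and Hibi. For $5\times5\times6$ tables the indispensable binomials do not even generate the toric ideal up to radical. For every $d\geq3$ uniqueness fails also when $d-2$ of the factors have only three levels. Moreover, we determine all hierarchical models with at least six levels per factor that have a unique minimal Markov basis: each of them is decomposable.
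\end{abstract}
\maketitle

\section*{Introduction}

Let $\Bbbk$ be a field and let $\MA=\{{\bf a}_1,\ldots,{\bf a}_N\}$ be a configuration of nonzero vectors with nonnegative integer entries. We write $\ML(\MA)\subset\ZZ^N$ for the lattice of integer relations among these vectors and $I_\MA\subset\Bbbk[x_1,\ldots,x_N]$ for the toric ideal, generated by the binomials $x^{{\bf u}^+}-x^{{\bf u}^-}$ with ${\bf u}\in\ML(\MA)$. Here ${\bf u}^+$ and ${\bf u}^-$ are the positive and negative parts of $\bf u$. The {\em fiber} of ${\bf t}\in\NN^N$ is the finite set $\MF({\bf t})=({\bf t}+\ML(\MA))\cap\NN^N$.

A finite subset of $\ML(\MA)$ is a {\em Markov basis} if one can travel between any two points of any fiber, without leaving it, by adding and subtracting elements of the subset. Equivalently, the corresponding binomials generate $I_\MA$, see \cite[Theorem 3.1]{DS}. Ignoring signs, we denote by $\MM(\MA)$ the union and by $\MS(\MA)$ the intersection of the inclusion-minimal Markov bases. The first set is the {\em universal Markov basis}. The elements of the second, and their binomials, are called {\em indispensable}. Thus the minimal Markov basis is unique exactly when $\MS(\MA)=\MM(\MA)$, that is, when the indispensable binomials generate $I_\MA$. Building on \cite{HS}, Charalambous, Thoma and Vladoiu characterized both sets by the absence of certain decompositions, called semiconformal and strongly semiconformal. They deduced that all Lawrence liftings of monomial curves in $3$-space have a unique minimal Markov basis, see \cite{CTV}. In this paper we study the same uniqueness property for the Lawrence liftings that come from contingency tables.

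A {\em table} of format $r_1\times\cdots\times r_d$ is an integer-valued function on a product of $d$ sets, the {\em factors}, which have $r_1,\ldots,r_d$ elements, the {\em levels}. The points of the product are the {\em cells}, and a {\em line} consists of the cells obtained by fixing all coordinates but one. We let $\MA_{r_1,\ldots,r_d}$ be the set of columns of the line--cell incidence matrix. Its fibers are the sets of nonnegative tables with prescribed line sums. This is the no-$d$-way interaction model of statistics, and it is the $r_d$-th Lawrence lifting of $\MA_{r_1,\ldots,r_{d-1}}$, see \cite{SS}.

If some $r_i$ equals $2$, then the minimal Markov basis of $\MA_{r_1,\ldots,r_d}$ is unique by \cite[Theorem 7.1]{St}. Aoki and Takemura proved uniqueness for the formats $3\times3\times n$ in \cite{AT1}. With the aid of a computer it was also found for $3\times4\times n$ and $4\times4\times4$, see \cite{AT2,HM} and \cite[Chapter 9]{AHT}. The question whether it holds for all three-way tables goes back to this work, and Ohsugi and Hibi conjectured in \cite{OH} that the toric ideals of the configurations $\MA_{r_1,\ldots,r_d}$ are always generated by indispensable binomials. The conjecture is cited in \cite{CTV} but is not studied there. The closest negative result known to us is due to De Loera and Onn \cite{DO1}: Markov bases of $3\times m\times n$ tables contain arbitrarily complicated vectors. Their embedding introduces slack entries and does not preserve disjointness of supports, on which uniqueness depends.

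We show that the conjecture is false. In Section 1 we give a criterion for a vector to have a proper semiconformal decomposition but no proper strongly semiconformal one. In Section 2 we find such a vector of degree $20$ in the format $5\times5\times6$, and we lift it to every $d\geq 3$. For these formats the indispensable binomials do not generate the toric ideal even up to radical, see Theorem~\ref{five}.

In Section 3 we turn to factors with three levels. We prove that uniqueness fails for the format $3\times\cdots\times3\times9\times10$, and we determine the possible sizes of the components of a fiber for the formats $3\times\cdots\times3\times m\times n$, see Theorem~\ref{three} and Example~\ref{ninebyten}. In particular, the number of choices for a single minimal generator is unbounded.

In Section 4 we consider arbitrary hierarchical models. The decomposable ones with a unique minimal Markov basis were described by Hara, Aoki and Takemura in \cite{HAT}. In Theorem~\ref{hierarchical} we prove that there are no other models with this property, once every factor has at least six levels. We do not decide all small formats, and we close with two questions.

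\section{Dispensable elements of the universal Markov basis}

We compare vectors coordinatewise, and ${\bf a}>{\bf b}$ means ${\bf a}\geq{\bf b}$ and ${\bf a}\neq{\bf b}$. Note that $\ML(\MA)\cap\NN^N=\{{\bf 0}\}$. Let ${\bf u}\in\ML(\MA)$. A {\bf proper semiconformal decomposition} of $\bf u$ is an expression ${\bf u}={\bf v}+{\bf w}$ with ${\bf v},{\bf w}\in\ML(\MA)$ nonzero, ${\bf u}^+\geq{\bf v}^+$ and ${\bf u}^-\geq{\bf w}^-$. A {\bf proper strongly semiconformal decomposition} is an expression ${\bf u}={\bf u}_1+\cdots+{\bf u}_k$ with $k\geq2$, all ${\bf u}_i\in\ML(\MA)$ nonzero, and
\begin{equation}\label{ssc}
{\bf u}^+-({\bf u}_1+\cdots+{\bf u}_{i-1})>{\bf u}_i^+\qquad\text{for } i=1,\ldots,k.
\end{equation}
We recall \cite[Propositions 1.1 and 1.4]{CTV}.

\begin{Proposition}\label{ctv}
A nonzero vector of $\ML(\MA)$ lies in $\MS(\MA)$ if and only if it has no proper semiconformal decomposition. It lies in $\MM(\MA)$ if and only if it has no proper strongly semiconformal decomposition.
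\end{Proposition}

Join two points of a fiber when their supports meet. The connected components of this graph are the {\bf components} of the fiber. The next lemma translates Proposition~\ref{ctv} into these terms, in which it is also known from \cite{CKT,TA}.

\begin{Lemma}\label{fibers}
\begin{enumerate}
\item[(i)] A nonzero ${\bf u}\in\ML(\MA)$ lies in $\MS(\MA)$ if and only if $\MF({\bf u}^+)=\{{\bf u}^+,{\bf u}^-\}$.
\item[(ii)] If $\bf s$ and $\bf t$ lie in different components of a fiber, then ${\bf s}-{\bf t}\in\MM(\MA)$.
\end{enumerate}
In particular, if some fiber has at least three points and at least two components, then $\MA$ has more than one minimal Markov basis.
\end{Lemma}

\begin{proof}
(i) A third point $\bf z$ of the fiber gives the proper semiconformal decomposition ${\bf u}=({\bf u}^+-{\bf z})+({\bf z}-{\bf u}^-)$. Conversely, such a decomposition ${\bf u}={\bf v}+{\bf w}$ gives the third point ${\bf u}^+-{\bf v}$.

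(ii) The vector ${\bf u}={\bf s}-{\bf t}$ has ${\bf u}^+={\bf s}$. Suppose that it has a decomposition satisfying (\ref{ssc}), and put ${\bf s}_i={\bf s}-({\bf u}_1+\cdots+{\bf u}_i)$. Then ${\bf s}_{i-1}-{\bf u}_i^+={\bf s}_i-{\bf u}_i^->{\bf 0}$. So all ${\bf s}_i$ lie in the fiber and the supports of consecutive ones meet. This is impossible, since ${\bf s}_0={\bf s}$ and ${\bf s}_k={\bf t}$.
\end{proof}

We call a nonzero vector ${\bf p}\in\{0,1\}^N$ {\bf rigid} if every nonzero ${\bf u}\in\ML(\MA)$ with $\supp({\bf u}^+)\subseteq\supp({\bf p})$ satisfies ${\bf u}^+\geq{\bf p}$. For a vector whose positive part is rigid, already the first inequality in (\ref{ssc}) cannot be met.

\begin{Proposition}\label{criterion}
Let $\bf p$ be rigid and suppose that $|\MF({\bf p})|\geq3$. Then $\MS(\MA)\neq\MM(\MA)$. Moreover, all indispensable binomials vanish at the point ${\bf p}\in\Bbbk^N$, while $I_\MA$ does not. Hence they do not generate $I_\MA$ up to radical.
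\end{Proposition}

\begin{proof}
Let ${\bf s}\in\MF({\bf p})$ be different from $\bf p$. Rigidity applied to ${\bf p}-{\bf s}$ shows that $\bf s$ vanishes on $\supp({\bf p})$. Thus $\{{\bf p}\}$ is a component, and $\MS(\MA)\neq\MM(\MA)$ by Lemma~\ref{fibers}. Since ${\bf s}\neq{\bf 0}$, the binomial $x^{\bf p}-x^{\bf s}\in I_\MA$ takes the value $1$ at $\bf p$.

Now let ${\bf u}\in\ML(\MA)$ be nonzero with $\supp({\bf u}^+)\subseteq\supp({\bf p})$. Then ${\bf u}^+\geq{\bf p}$, so $\MF({\bf u}^+)$ contains $({\bf u}^+-{\bf p})+\MF({\bf p})$. By Lemma~\ref{fibers}(i), ${\bf u}\notin\MS(\MA)$. Therefore each of the two monomials of an indispensable binomial involves a variable outside $\supp({\bf p})$, and so it vanishes at $\bf p$.
\end{proof}

\begin{Remark}\label{closed}
Call $E\subseteq\{1,\ldots,N\}$ {\em closed} if ${\bf u}\in\ML(\MA)$ and $\supp({\bf u}^+)\subseteq E$ imply $\supp({\bf u})\subseteq E$; compare \cite{OHH}. In this case the fibers and the rigid vectors of $\{{\bf a}_i:i\in E\}$, extended by zeros, are fibers and rigid vectors of $\MA$. For $d\geq2$ the line sums of a table determine the total of each level of each factor. Hence the cells of a smaller format form a closed set in a larger one, and the examples below persist when levels are added. They also persist when the factors are permuted.
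\end{Remark}

\section{Markov bases of tables whose factors have five or more levels}

We first set up a notation that treats all $d\geq3$ at once. Let $\ell$ be a prime and call the elements of $\ZZ_\ell=\ZZ/\ell\ZZ$ {\em symbols}. For a symbol $c$ let
\[
H_c=\{(x_1,\ldots,x_{d-2})\in\ZZ_\ell^{\,d-2}:\ x_1+\cdots+x_{d-2}=c\}
\]
and let $h_c$ be the indicator function of $H_c$. Every line of $\ZZ_\ell^{\,d-2}$ meets every $H_c$ in exactly one point. We view a table $\bf u$ of format $\ell\times\cdots\times\ell\times m\times n$ as an $m\times n$ matrix of {\em slices} ${\bf u}_{ij}\colon\ZZ_\ell^{\,d-2}\to\ZZ$.

An {\bf array} $X$ is an $m\times n$ matrix whose entries $X_{ij}$ are finite, possibly empty, multisets of symbols. This is the notation used for latin trades, see \cite{Ca}. The {\em content} of a row or column is the multiset of all symbols in it. We associate to $X$ the table $\widehat X$ with slices $\sum_{c\in X_{ij}}h_c$. Two arrays are {\bf compatible} if their entries have the same sizes and their rows and columns have the same contents. This happens exactly when their tables lie in the same fiber. For $d=3$ every nonnegative table comes from an array. For $d>3$ we use the following lemma instead.

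\begin{Lemma}\label{slices}
\begin{enumerate}
\item[(i)] Let $\bf u$ be a table with zero line sums such that $\supp({\bf u}^+)\subseteq\supp(\widehat X)$. If $X_{ij}$ is empty, then ${\bf u}_{ij}=0$. In general ${\bf u}_{ij}$ vanishes on $H_c$ unless $c$ occurs both in row $i$ and in column $j$ of $X$. The same two conclusions hold for every table in $\MF(\widehat X)$.
\item[(ii)] Let $c\neq c'$. If $f\colon\ZZ_\ell^{\,d-2}\to\ZZ$ vanishes outside $H_c\cup H_{c'}$ and all its line sums equal $\sigma$, then $f=\lambda h_c+(\sigma-\lambda)h_{c'}$ for some $\lambda\in\ZZ$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Every line through a cell of $\supp({\bf u})$ contains a positive entry of $\bf u$, so it meets $\supp(\widehat X)$. Apply this to the lines in the first direction and in the last two directions. For ${\bf s}\in\MF(\widehat X)$ take ${\bf u}=\widehat X-{\bf s}$.

(ii) Put $\delta=c'-c$ and let $e_1,\ldots,e_{d-2}$ be the unit vectors. For $x\in H_c$ we have
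\[
f(x)=\sigma-f(x+\delta e_i)=f(x+\delta e_i-\delta e_j).
\]
As $\ell$ is prime, the vectors $\delta(e_i-e_j)$ generate the group $H_0$. So $f$ has a constant value $\lambda$ on $H_c$, and then it equals $\sigma-\lambda$ on $H_{c'}$.
\end{proof}

For the rest of this section let $\ell=5$, with symbols $1,\ldots,5$. Consider the following arrays, where a dot is an empty entry:
\[
P=\begin{bmatrix}
2&4&3&\cdot&\cdot&1\\
3&1&5&\cdot&\cdot&\cdot\\
4&5&2&5&2&4\\
\cdot&\cdot&\cdot&2&1&3\\
1&\cdot&\cdot&3&4&5
\end{bmatrix},\qquad
Q=\begin{bmatrix}
3&1&2&\cdot&\cdot&4\\
1&5&3&\cdot&\cdot&\cdot\\
2&4&5&2&4&5\\
\cdot&\cdot&\cdot&3&2&1\\
4&\cdot&\cdot&5&1&3
\end{bmatrix}.
\]
Let $Q'$ be obtained from $Q$ by exchanging $3$ and $4$ in the four corners. The three arrays are compatible. The contents of their rows and columns are
\begin{equation}\label{contents}
\begin{array}{ll}
\text{rows:}&1234,\quad135,\quad224455,\quad123,\quad1345,\\[2pt]
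\text{columns:}&1234,\quad145,\quad235,\quad235,\quad124,\quad1345.
\end{array}
\end{equation}

\begin{Lemma}\label{rigid}
For every $d\geq3$ the table $\widehat P$ is rigid, and its fiber is $\{\widehat P,\widehat Q,\widehat{Q'}\}$.
\end{Lemma}

\begin{proof}
Let $\bf u$ have zero line sums and be nonpositive outside $\supp(\widehat P)$. By Lemma~\ref{slices}(i) its slices at the empty positions are zero. Let $(i,j)$ be one of the sixteen nonempty positions that are not corners. By (\ref{contents}), the only symbols common to row $i$ and column $j$ are $P_{ij}$ and $Q_{ij}$. Lemma~\ref{slices} gives
\[
{\bf u}_{ij}=\lambda_{ij}\,(h_{P_{ij}}-h_{Q_{ij}}),
\]
and $\lambda_{ij}\geq0$ by the sign condition on $\bf u$.

The slices in any row or column add up to zero, and $h_1,\ldots,h_5$ are linearly independent. For column $2$ this reads
\[
\lambda_{12}(h_4-h_1)+\lambda_{22}(h_1-h_5)+\lambda_{32}(h_5-h_4)=0,
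\]
so its three coefficients are equal. The same holds for columns $3,4,5$ and for rows $2,4$. Hence there are $\alpha,\beta\in\NN$ with
\begin{align*}
\lambda_{12}=\lambda_{13}=\lambda_{21}=\lambda_{22}=\lambda_{23}=\lambda_{32}=\lambda_{33}&=\alpha,\\
\lambda_{34}=\lambda_{35}=\lambda_{44}=\lambda_{45}=\lambda_{46}=\lambda_{54}=\lambda_{55}&=\beta.
\end{align*}
Row $3$ now gives $(\lambda_{31}-\alpha)(h_4-h_2)+(\lambda_{36}-\beta)(h_4-h_5)=0$. Thus $\lambda_{31}=\alpha$ and $\lambda_{36}=\beta$.

It remains to consider the corners. Put $g={\bf u}_{16}$. From row $1$, column $1$ and column $6$ we obtain ${\bf u}_{51}=g$ and
\begin{align*}
{\bf u}_{11}&=\alpha(h_1+h_2-h_3-h_4)-g,\\
{\bf u}_{56}&=\beta(h_1+h_5-h_3-h_4)-g.
\end{align*}
By Lemma~\ref{slices}(i), $g$ vanishes on $H_2\cup H_5$. The slices ${\bf u}_{11}$ and ${\bf u}_{56}$ are nonpositive on $H_1\cup H_3\cup H_4$, and $g$ is nonpositive on $H_3\cup H_4$. Therefore
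\[
g\geq\max(\alpha,\beta)\ \text{ on } H_1,\qquad -\min(\alpha,\beta)\leq g\leq0\ \text{ on } H_3\cup H_4.
\]
Since the line sums of $g$ are zero, it follows that
\[
\max(\alpha,\beta)\leq g\leq2\min(\alpha,\beta)\quad\text{on } H_1.
\]
If $\min(\alpha,\beta)=0$, then $\alpha=\beta=0$ and $g=0$, so ${\bf u}={\bf 0}$. Otherwise all $\lambda_{ij}$ are positive, $g\geq1$ on $H_1$, ${\bf u}_{11}=\alpha\geq1$ on $H_2$, and ${\bf u}_{56}=\beta\geq1$ on $H_5$. This says that ${\bf u}^+\geq\widehat P$. Hence $\widehat P$ is rigid.

Finally, let ${\bf u}=\widehat P-{\bf s}\neq{\bf 0}$ with ${\bf s}\in\MF(\widehat P)$. Then ${\bf u}\leq\widehat P$, which forces $\alpha=\beta=1$ and $g=1$ on $H_1$. The function $h_1-g$ is nonnegative, is supported on $H_3\cup H_4$ and has line sums $1$. By Lemma~\ref{slices}(ii) it is $h_4$ or $h_3$, and accordingly ${\bf s}=\widehat Q$ or ${\bf s}=\widehat{Q'}$.
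\end{proof}

\begin{Theorem}\label{five}
Let $d\geq3$ and $r_1,\ldots,r_d\geq5$, with at least one $r_i\geq6$. Then $\MA_{r_1,\ldots,r_d}$ has more than one minimal Markov basis. Moreover, the indispensable binomials do not generate its toric ideal up to radical.
\end{Theorem}

\begin{proof}
The table $\widehat P$ has format $5\times\cdots\times5\times6$. By Lemma~\ref{rigid} and Remark~\ref{closed} it gives a rigid vector of $\MA_{r_1,\ldots,r_d}$ whose fiber has three points. Now apply Proposition~\ref{criterion}.
\end{proof}

\begin{Remark}
For $d=3$ the vector $\widehat P-\widehat Q$ has degree $20$. It belongs to the universal Markov basis, although it has the proper semiconformal decomposition $(\widehat P-\widehat{Q'})+(\widehat{Q'}-\widehat Q)$. The proof of Proposition~\ref{criterion} also has a consequence for sampling. A random walk that uses only indispensable moves can never leave the table $k\widehat P$, however large $k$ is, while the fiber of this table has at least $\binom{k+2}{2}$ points.
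\end{Remark}

\section{Markov bases of tables with factors of three levels}

One factor with two levels forces uniqueness. In this section we show that factors with three levels do not. They do impose the following restriction.

\begin{Lemma}\label{atmosttwo}
If $d\geq2$ and $r_1=3$, then every fiber of $\MA_{r_1,\ldots,r_d}$ has at most two components.
\end{Lemma}

\begin{proof}
Suppose that a fiber has at least three components. Consider a line in the first direction with nonzero sum. It has three cells, every table of the fiber is nonzero on one of them, and tables in different components have disjoint supports. So there are exactly three components, and each of them uses exactly one cell of each such line. It follows that the components are single tables ${\bf t}_1,{\bf t}_2,{\bf t}_3$, and that ${\bf t}_1+{\bf t}_2+{\bf t}_3$ is constant along the first direction. Hence the line sums, and with them the fiber, are invariant under permutations of the levels of the first factor.

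Choose a level of this factor on which ${\bf t}_1$ is nonzero and exchange the other two. The image of ${\bf t}_1$ lies in the component of ${\bf t}_1$, so it equals ${\bf t}_1$. Since ${\bf t}_1$ has at most one nonzero entry on each line in the first direction, it vanishes on the two exchanged levels. This contradicts the invariance of the line sums in the second direction.
\end{proof}

To construct fibers with two components we need a device that makes many entries change together. Fix a set of at least three symbols. A {\bf network} is a finite connected simple bipartite graph, whose two classes of vertices are called rows and columns, together with half-edges, called {\em ports}, attached to some of the vertices. Every edge and port is labelled by an ordered pair of distinct symbols. Counting ports in the valency of a vertex, we require the following.
\begin{enumerate}
\item[(N1)] Each vertex has valency two, with labels of the form $(a,b)$, $(b,a)$, or valency three, with labels of the form $(a,b)$, $(b,c)$, $(c,a)$.
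\item[(N2)] Each edge and each port is incident to a vertex of valency two, and no vertex has two ports.
\end{enumerate}

\begin{Lemma}\label{network}
\begin{enumerate}
\item[(i)] Choose one symbol from every label of a network, so that the symbols chosen at each vertex are distinct. Then either all chosen symbols are first coordinates or all are second coordinates.
\item[(ii)] Let $\pi_1,\ldots,\pi_s$ be ordered pairs of distinct symbols. There is a network with exactly $2s$ ports: for each $\nu$, one port at a row and one at a column, both labelled $\pi_\nu$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) By (N1) the claim holds for the labels at a single vertex, and the graph is connected.

(ii) Start from a vertex of valency three whose three neighbours have valency two and one port each. A port with label $(a,b)$ can be modified in two ways.
\begin{enumerate}
\item[(a)] Turn it into an edge ending in a new vertex of valency two, which has a port $(b,a)$.
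\item[(b)] Choose $c\neq a,b$ and turn the port into an edge ending in a new vertex of valency three. The other edges at this vertex are labelled $(b,c)$ and $(c,a)$. They end in new vertices of valency two, which have ports $(c,b)$ and $(a,c)$.
\end{enumerate}
Both operations produce a network whose graph is a tree. By (b) we can reach at least $s+1$ ports. Operation (b) also replaces either symbol of a label by any third symbol, at the cost of an additional port, and (a) reverses a label. So we obtain a tree with ports labelled $\pi_1,\ldots,\pi_s$ and at least one further port. Take a second copy of it with rows and columns exchanged, and join each further port to its copy to form an edge. The result is the required network.
\end{proof}

We now show that, apart from Lemma~\ref{atmosttwo}, there is no restriction on the sizes of the components of a disconnected fiber.

\begin{Theorem}\label{three}
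Let $d\geq3$ and $k_1,k_2\geq1$. There are $m,n$ such that the $d$-way configuration $\MA_{3,\ldots,3,m,n}$ has a fiber with exactly two components, of sizes $k_1$ and $k_2$. The $k_1k_2$ differences between them belong to the universal Markov basis, and none of them is indispensable if $k_1k_2>1$.
\end{Theorem}

\begin{proof}
Let $\ell=3$, with symbols $0,1,2$. For $\nu=1,2$ consider the $2\times k_\nu$ array
\[
X_\nu=\begin{bmatrix}1&2&\cdots&2\\2&1&\cdots&1\end{bmatrix}.
\]
Exactly $k_\nu$ arrays are compatible with it, one for each position of the symbol $1$ in the first row. Assign the label $(0,c)$ to each entry $c$ of $X_1$, and the label $(c,0)$ to each entry $c$ of $X_2$. Let $G$ be the network given by Lemma~\ref{network}(ii) for this list of labels.

We form arrays whose rows are those of $X_1$, $X_2$ and $G$, taken disjointly, and similarly for the columns. The nonempty positions are those of the two blocks occupied by $X_1$ and $X_2$, and the following {\em labelled positions}. An edge of $G$ gives the position determined by its endpoints. If the two ports belonging to a block position $(i,j)$ are attached to the row $\rho$ and the column $\kappa$ of $G$, they give the positions $(\rho,j)$ and $(i,\kappa)$. By (N2) all these positions are distinct. Define two arrays as follows:
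\begin{enumerate}
\item[$Y_1$:] the first block is $X_1$, the second block is filled with the symbol $0$, and each labelled position has the first symbol of its label;
\item[$Y_2$:] the first block is filled with the symbol $0$, the second block is $X_2$, and each labelled position has the second symbol of its label.
\end{enumerate}
These arrays are compatible. For the rows and columns of $G$ this follows from (N1). For the rows and columns of the blocks, an entry $c$ of $X_\nu$ and its port together contribute the symbols $0$ and $c$ to both arrays.

Let ${\bf s}\in\MF(\widehat Y_1)$. By (N2), each labelled position lies in a row or column that contains only the two symbols of its label. By Lemma~\ref{slices}, the slice of $\bf s$ there is $h_c$ for one of these two symbols $c$. No symbol is repeated in the content of a row or column of $G$. So by Lemma~\ref{network}(i) there is $\nu\in\{1,2\}$ such that $\bf s$ agrees with $\widehat Y_\nu$ at all labelled positions.

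Suppose that $\nu=1$. In each row of the second block the slices of $\bf s$ add up to a multiple of $h_0$. They are nonnegative with line sums $1$, so they all equal $h_0$. In the first block they have the same row and column sums as the slices of $\widehat X_1$. Hence they are supported on $H_1\cup H_2$, and by Lemma~\ref{slices}(ii) they come from an array compatible with $X_1$. Conversely, each such array gives a table of the fiber. Thus there are exactly $k_1$ tables with $\nu=1$. In the same way there are exactly $k_2$ tables with $\nu=2$.

Tables with the same $\nu$ agree at the labelled positions, so their supports meet. Tables with different $\nu$ have different symbols at every nonempty position, so their supports are disjoint. This proves the first assertion, and the second follows from Lemma~\ref{fibers}.
\end{proof}

For $(k_1,k_2)=(1,2)$ a smaller format is obtained by allowing repeated symbols.

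\begin{Example}\label{ninebyten}
In the matrix below, $ab$ means that $Y_1$ has the symbol $a$ and $Y_2$ has the symbol $b$. An exponent $2$ means that these symbols are taken twice.
\[
\left[\begin{array}{cc|cccccccc}
01&02&10&20&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
02&01&10&20&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\ \hline
10&10&\cdot&\cdot&(01)^2&\cdot&\cdot&\cdot&\cdot&\cdot\\
20&20&\cdot&\cdot&\cdot&(02)^2&\cdot&\cdot&\cdot&\cdot\\
\cdot&\cdot&(01)^2&\cdot&\cdot&(20)^2&(12)^2&\cdot&\cdot&\cdot\\
\cdot&\cdot&\cdot&02&\cdot&\cdot&21&10&\cdot&\cdot\\
\cdot&\cdot&\cdot&\cdot&10&\cdot&21&\cdot&02&\cdot\\
\cdot&\cdot&\cdot&02&10&\cdot&\cdot&\cdot&\cdot&21\\
\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&01&20&12
\end{array}\right]
\]
The arrays $Y_1$ and $Y_2$ are compatible. Let ${\bf s}\in\MF(\widehat Y_1)$. Every nonempty position outside the upper left block lies in a row or column with only two distinct symbols. By Lemma~\ref{slices}, the slice of $\bf s$ there comes from a multiset of these two symbols. Rows $6$--$9$ and columns $8$--$10$ satisfy (N1), so $\bf s$ agrees on rows $6$--$9$ with $\widehat Y_\nu$ for some $\nu$. The contents of columns $4,5,7$, rows $3,5$, columns $3,6$ and row $4$, used in this order, force agreement with $\widehat Y_\nu$ everywhere outside the block.

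If $\nu=1$, only the symbol $0$ is left for the block. If $\nu=2$, each row and column of the block has content $12$, and by Lemma~\ref{slices}(ii) there are two possibilities. So the fiber has two components, of sizes $1$ and $2$.
\end{Example}

Fix $r_1,\ldots,r_{d-2}\geq2$, $m\geq9$ and $n\geq10$. By Example~\ref{ninebyten}, Remark~\ref{closed} and \cite[Theorem 7.1]{St}, the minimal Markov basis of $\MA_{r_1,\ldots,r_{d-2},m,n}$ is unique if and only if some $r_i$ equals $2$.

\section{Markov bases of hierarchical models}

Let $\Gamma$ be a simplicial complex on a finite set $V$, with every vertex a face, and let ${\bf r}=(r_v)_{v\in V}$ with $r_v\geq2$. We consider tables on $\prod_{v\in V}\{1,\ldots,r_v\}$. The {\em marginal} of a table on a face is obtained by summing over the coordinates outside that face. The {\em hierarchical model} $\MA(\Gamma,{\bf r})$ is the configuration whose fibers are the sets of nonnegative tables with prescribed marginals on all faces. If $\Gamma$ is the boundary of a simplex with $d$ vertices, we recover $\MA_{r_1,\ldots,r_d}$. The complex $\Gamma$ is {\em decomposable} if its faces are the cliques of a chordal graph. The restrictions in the next lemma are the usual deletion of vertices and contraction of edges, see \cite{DeS} for binary graph models.

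\begin{Lemma}\label{minor}
Let $r_v\geq6$ for all $v$. Suppose that $\Gamma$ is not decomposable, or that it has three pairwise nonadjacent vertices. Then $\MA(\Gamma,{\bf r})$ has a rigid vector whose fiber has at least three points.
\end{Lemma}

\begin{proof}
For $W\subseteq V$ consider the cells $x$ with $x_v=1$ for all $v\notin W$. The marginals on the vertices show that they form a closed set. For tables supported on this set, the marginal on a face $\sigma$ carries the same information as the marginal on $\sigma\cap W$. By Remark~\ref{closed} we may therefore replace $\Gamma$ by an induced subcomplex.

If some clique of the graph of $\Gamma$ is not a face, a minimal such clique induces the boundary of a simplex with at least three vertices. Then Lemma~\ref{rigid} and Remark~\ref{closed} apply.

If every clique is a face but the graph is not chordal, we may assume that $\Gamma$ is a cycle $v_1,\ldots,v_k$ with $k\geq4$. The marginals on the edges show that the cells with $x_{v_3}=x_{v_4}=\cdots=x_{v_k}$ form a closed set. Tables on this set are three-way tables in the coordinates $x_{v_1},x_{v_2},x_{v_3}$. Their marginals on the edges $v_1v_2$, $v_2v_3$ and $v_kv_1$ are the line sums, and these determine all other marginals. So Lemma~\ref{rigid} and Remark~\ref{closed} apply again.

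Finally, suppose that $\Gamma$ consists of three isolated vertices. Let $\bf p$ be the indicator table of the cells $(1,1,1)$ and $(2,2,2)$. A table supported on one cell is alone in its fiber, so $\bf p$ is rigid. The fiber of $\bf p$ consists of the indicator tables of the four antipodal pairs in $\{1,2\}^3$.
\end{proof}

\begin{Theorem}\label{hierarchical}
Let $\MA=\MA(\Gamma,{\bf r})$ with $r_v\geq6$ for all $v$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\MA$ has a unique minimal Markov basis,
\item[(b)] the indispensable binomials generate $I_\MA$ up to radical,
\item[(c)] $\Gamma$ is decomposable and has no three pairwise nonadjacent vertices.
\end{enumerate}
\end{Theorem}

\begin{proof}
Clearly (a) implies (b). By Lemma~\ref{minor} and Proposition~\ref{criterion}, (b) implies (c).

That (c) implies (a) is proved in \cite{HAT}, and we recall the argument. By a theorem of Dobra \cite{Do}, a decomposable model has a Markov basis consisting of vectors of degree two. Let $\bf u$ be such a vector. Its positive part consists of two distinct cells $x$ and $y$. Put $W=\{v:x_v\neq y_v\}$. Any table in $\MF({\bf u}^+)$ arises by exchanging $x_v$ and $y_v$ for the vertices $v$ in some subset of $W$. By the marginals on the edges, this subset is a union of connected components of the graph induced on $W$. By (c) there are at most two such components, and complementary subsets give the same table. So $|\MF({\bf u}^+)|=2$, and ${\bf u}\in\MS(\MA)$ by Lemma~\ref{fibers}(i). Hence $\MS(\MA)$ is a Markov basis.
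\end{proof}

Some lower bound on the numbers of levels is needed, as the formats listed in the Introduction show. Among the formats $n\times n\times n$, those results and Theorem~\ref{five} leave one case open.

\begin{Question}
Is the minimal Markov basis of $\MA_{5,5,5}$ unique?
\end{Question}

All disconnected fibers constructed in Sections 2 and 3 have two components. Looking at a single line shows that a fiber of $\MA_{l,m,n}$ has at most $\min(l,m,n)$ components, and Lemma~\ref{atmosttwo} improves this bound when $l=3$.

\begin{Question}
Is the number of components of a fiber of $\MA_{l,m,n}$ bounded independently of $l$, $m$ and $n$?
\end{Question}

\end{document}
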